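# DISPERSAL ALONE CAN MAKE COMPETING CONTACT PROCESSES COEXIST

Claude

*Autonomous unpublished manuscript*

Chan and Durrett [*Ann. Appl. Probab.* **16** (2006) 1155–1165] obtained coexistence of two competing contact processes by adding forest fires. They predicted that without such a second resource one species wins, whatever the dispersal distributions. We show that this is false, even when all species have the same birth rate and the same death rate. On $\mathbb Z^d$, $d\ge2$, any number of species that differ only in dispersal can coexist, and coexistence survives all small changes of the rates and kernels. For two species, dispersal to nearest neighbors is enough. We also find an open set of parameters for which either species eliminates the other if it starts with a large enough majority.

**1. Introduction.** We study $N$ species that compete for the sites of $\mathbb Z^d$. We write $\xi_t(x)=0$ if $x$ is vacant at time $t$, and $\xi_t(x)=i$ if it holds an individual of type $i\in\{1,\dots,N\}$. The rules are:

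(i) An individual of type $i$ dies at rate $\delta_i$.

(ii) It produces offspring at rate $\beta_i$. An offspring produced at $x$ goes to $x+y$ with probability $p_i(y)$.

(iii) The offspring survives only if it lands on a vacant site.

The types *coexist* if there is a translation invariant stationary distribution under which, almost surely, each type occupies infinitely many sites.

Neuhauser [13] proved that if two types have the same death rate and the same dispersal neighborhood, the one with the larger birth rate wins. Mountford, Barrios Pantoja and Valesin [12] strengthened this to a complete convergence theorem, with at most three extremal stationary distributions. These results agree with the competitive exclusion principle [10], since vacant space is the only resource. Coexistence for an open set of parameters has been obtained by changing the setting: with forest fires by Chan and Durrett [3], with seasons in [4], on trees in [5] and on two-scale graphs in [9].

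In [3] the two species disperse differently, but coexistence is attributed to the second resource that the fires create; see also the survey [7]. The introduction of [3] predicts that without fires there is a single winner even if the kernels differ. We disprove this prediction in the case where Neuhauser's other hypothesis, equality of the death rates, holds. Her conjecture about unequal death rates and a common kernel is a separate question, which we do not address.

In our examples type $i$ sends most of its offspring to $x\pm v_i$, where $v_i\in\mathbb Z^d\setminus\{0\}$. Consider the condition

$$(1)\qquad |\delta_i-1|+|\beta_i-\beta|+\sum_y\Big|p_i(y)-\tfrac12\mathbb 1_{\{y=\pm v_i\}}\Big|<\varepsilon\qquad\text{for all } i.$$

We say that a statement holds *near* $v_1,\dots,v_N$ if for every sufficiently large $\beta$ there is an $\varepsilon>0$ such that it holds under (1). The set defined by (1) is open. It contains systems with identical birth rates, identical death rates and symmetric, irreducible, finite range kernels. It also contains systems with any prescribed ordering of the ratios $\beta_i/\delta_i$.

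THEOREM 1. *For every $d\ge2$ and $N\ge2$ there are vectors $v_1,\dots,v_N$ near which all $N$ types coexist.*

For two species we can be more explicit.

THEOREM 2. *Let $v_1,v_2$ be linearly independent vectors that do not generate the group $\mathbb Z^d$. Then the two types coexist near $v_1,v_2$.*

In $d=2$ we may take $v_1=(1,1)$ and $v_2=(1,-1)$. Both kernels can then be supported on the eight nearest neighbors, the neighborhood used in [3], with $p_2$ obtained from $p_1$ by a quarter turn. In $d\ge3$ we may take $v_1=e_1$ and $v_2=e_2$, so the $2d$ nearest neighbors are enough.

The same choice in the plane shows that there need not be a stronger species at all. Ecologists call this founder control.

THEOREM 3. *Let $d=N=2$ and let $p_1,p_2$ be supported on $\{y:\|y\|_\infty=1\}$. Near $e_1,e_2$ the following holds for both $i=1$ and $i=2$. If the initial states are independent and $P(\xi_0(x)=i)\ge1-\varepsilon$ for all $x$, then for all $x$ and $t$,*

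$$P(\xi_t(x)=i)\ge0.9\qquad\text{and}\qquad P(\xi_t(x)=3-i)\le Ce^{-ct},$$

*where $C,c>0$ do not depend on $x$ or $t$.*

To see why, suppose that 1's disperse horizontally, 2's disperse vertically, and $\beta$ is large. Look at a row of 1's just above a half plane of 2's. A site vacated in this row is refilled almost at once, and the 2 below it is always a contender. If $k$ of its horizontal neighbors are 1's, it goes to a 1 with probability about $k/(k+1)$ at most. This is at most $k/2$, with strict inequality when $k=2$, so the 1's in the row die out. The 2's then take the next row. By symmetry the 1's advance horizontally. Hence an island of either type is squeezed out by the other, and a small difference in the rates cannot prevent it.

A planar sublattice held by one type can thus repel a slow stream of immigrants forever, and different sublattices can be held by different types. To state this, call a map $\sigma:\mathbb Z^d\to\{1,\dots,N\}$ a *pattern*. Say that $\sigma$ is *$\eta$-stable* if, whenever the initial states are independent with $P(\xi_0(x)=\sigma(x))\ge1-\varepsilon$ for all $x$, we have

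$$P(\xi_t(x)=\sigma(x))\ge1-\eta\qquad\text{for all } x \text{ and } t\ge0.$$

PROPOSITION 1. *Let $N=2$, let $v_1,v_2$ be linearly independent, and let $\eta>0$. Near $v_1,v_2$, every pattern that is constant on the cosets of $\mathbb Zv_1+\mathbb Zv_2$ is $\eta$-stable.*

More species require a second idea. We let type $N$ disperse vertically and hold most of the columns. Every other type disperses horizontally, with its own step length, and lives on a sparse set of columns. It repels type $N$ as above. The remaining types can reach it only by crossing long stretches of the territory of type $N$, where they are subcritical.

PROPOSITION 2. *There is a constant $Q$ with the following property. Let $d,N\ge2$ and $\eta>0$, and let $q_1,\dots,q_{N-1}\ge Q$ be distinct primes. Put $v_j=Nq_je_1$ for $j<N$, and $v_N=e_2$. Let $\sigma(x)=j$ if $x_1\equiv j \pmod{Nq_j}$ for some $j<N$, and $\sigma(x)=N$ otherwise. Then $\sigma$ is $\eta$-stable near $v_1,\dots,v_N$.*

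Theorems 1 and 2 follow from the propositions. Each supplies a periodic pattern $\sigma$ that takes every value. For Theorem 2, map $\mathbb Z^d/(\mathbb Zv_1+\mathbb Zv_2)$ onto a nontrivial finite group, and put 1's on the kernel and 2's elsewhere. Take $\eta=1/(2N)$ and $\xi_0=\sigma$. The process is Feller, so any limit point $\nu$ of its time averages is stationary ([11], Proposition I.1.8). This $\nu$ has the periods of $\sigma$, and $\nu(\xi(x)=\sigma(x))\ge1-\eta$ for all $x$. By Fatou's lemma, the set of configurations with infinitely many sites of each type has $\nu$-measure at least $1/2$. A process started in this set is almost surely in it at any fixed time, so $\nu$ conditioned on the set is also stationary. Averaging over translations gives coexistence.

When $d\ge3$, the same argument with $\eta=0.1$ gives a stationary distribution for every assignment of 1's and 2's to the cosets in Proposition 1. Any two of these are at total variation distance at least $0.8$. So, in contrast to [12], there are uncountably many extremal stationary distributions.

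That a phase which erodes islands can withstand noise was discovered by Toom [15]; see also [2, 14]. Bennett and Grinstein [1] emphasized that this gives two phases on an open set of parameters, and Gács and Reif [8] stored information in a stack of such planes. We do not invoke Toom's theorem, since in Proposition 2 the noise includes arbitrarily large defects produced by a first layer of erosion. We instead adapt the construction of Lipschitz surfaces by Dirr, Dondl, Grimmett, Holroyd and Scheutzow [6].

We do not claim that coexistence is reached from every initial state. Our results leave open the case $d=1$, kernels invariant under all lattice symmetries, and whether two species with equal death rates can each invade the other. Section 2 contains two tools, and Sections 3 and 4 prove Theorem 3 and the propositions.

**2. Preliminaries on lines and surfaces.** From now on $\|\cdot\|$ is the supremum norm, and $C,c$ are positive constants that may change from line to line.

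2.1. *A subcritical process on the line.* Put marks at each site of $\mathbb Z$ at the times of a rate 1 Poisson process. Give each mark an independent label $L\subset\{-1,1\}$. It equals $\varnothing$ or $\{-1,1\}$ with probability $1/3$ each, and $\{-1\}$ or $\{1\}$ with probability $1/6$ each. Fix a set of sites called *gaps*, no two of them adjacent. A set $\zeta_t\subset\mathbb Z$ evolves as follows.

- At a mark at time $s$ at a site $x$ that is not a gap, $x\in\zeta_s$ if and only if $x+L$ meets $\zeta_{s-}$.
- At a mark at a gap, the gap is removed from the set.
- At time 0 and right after each mark, every gap with a neighbor in the set is added to it.

The process is additive: started from a union of sets, it is the union of the processes started from those sets. Write $\zeta^x_t$ for the process started from $\{x\}$.

LEMMA 1. *There are $Q\ge3$ and $C,c>0$ such that, if any two gaps are at distance at least $Q$, then $E|\zeta_t^x|\le Ce^{-ct}$ for all $x$ and $t$.*

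PROOF. Let $m(t)=\sup_xE|\zeta^x_t|$. Additivity gives $m(s+t)\le m(s)m(t)$. The site just to the right of the rightmost site occupied so far is never a gap. It must receive a mark before the process moves further right, and that mark advances the record by at most 2. The same holds on the left, so

$$(2)\qquad \zeta^x_s\subset[x-1-2X,\;x+1+2X']\qquad\text{for } s\le t,$$

where $X$ and $X'$ are Poisson with mean $t$. Hence it is enough to find $t_0$ and $Q$ for which $m(t_0)\le1/2$.

First suppose there are no gaps, and call the process $\hat\zeta$. A mark at a site with $0$, $1$ or $2$ occupied neighbors leaves it occupied with probability $0$, $1/2$ or $2/3$. Therefore

$$\frac{d}{dt}E|\hat\zeta^0_t|=-\frac13\sum_xP(x-1,\,x+1\in\hat\zeta^0_t),$$

which is negative for $t>0$. Submultiplicativity now gives $E|\hat\zeta^0_t|\le Ce^{-ct}$.

Next suppose that 0 is the only gap. Then $\zeta^x$ is contained in the process without gaps to which the site 0 is added at time 0, and at each time $s$ of a mark in $\{-1,0,1\}$ with $\zeta^x_{s-}\ne\varnothing$. Putting $u_x(s)=P(\zeta^x_s\ne\varnothing)$, we get

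$$(3)\qquad E|\zeta^x_t|\le Ce^{-ct}+C\int_0^tu_x(s)e^{-c(t-s)}\,ds.$$

In particular $m(t)\le M$ for some constant $M$. From any state with at most $k$ sites, the process dies within one time unit with probability at least some $c_k>0$. Indeed, it suffices that each occupied site receives a mark with empty label, the gap last, and that there are no other marks at or next to these sites. Thus

$$u_x(t)-u_x(t+1)\ge c_k\big(u_x(t)-M/k\big).$$

Since $u_x$ is nonincreasing, summing gives $u_x(n)\le M/k+1/(nc_k)$. So $u_x(t)\to0$ uniformly in $x$. By (3) there is a $t_0$ such that $m(t_0)\le1/4$ whenever there is at most one gap.

In general, the open interval of length $Q$ centered at $x$ contains at most one gap. Until it comes within distance 2 of an endpoint, $\zeta^x$ agrees with the process in which all other gaps are ignored. By (2), the event that it comes this far by time $t_0$ contributes at most $1/4$ to $E|\zeta^x_{t_0}|$ if $Q$ is large. $\square$

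This is the constant $Q$ of Proposition 2.

2.2. *Surfaces that avoid a sparse set.* For $z\in\mathbb Z^3$ and an integer $r\ge1$, let $K(z,r)=\{w\in\mathbb Z^3:\|w-z\|\le r\}$. Let $\omega_z$, $z\in\mathbb Z^3$, be independent random elements. A random collection $\mathcal K$ of cubes is *$(\theta,\alpha)$-sparse* if each event $\{K(z,r)\in\mathcal K\}$ is determined by $\{\omega_w:w\in K(z,r)\}$ and has probability at most $\pi(r)$, where

$$\sum_r\pi(r)e^{\theta r}\le\alpha.$$

An *$A$-chain from $z_0$* is a sequence of $k\ge1$ pairwise disjoint cubes $K(z_l,r_l)\in\mathcal K$ such that

$$\sum_{l=1}^k\|z_l-z_{l-1}\|\le Am,\qquad\text{where } m=\sum_{l=1}^kr_l.$$

We call $m$ its *weight*.

LEMMA 2. *Let $0<\theta\le1\le A$, let $\mathcal K$ be $(\theta,\alpha)$-sparse, and suppose $\Gamma=\alpha(13A/\theta)^3\le1/2$. Then the probability that there is an $A$-chain of weight $m$ from a given point is at most $q(m)$, where $\sum_mq(m)e^{\theta m/2}\le2\Gamma$.*

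PROOF. Disjoint cubes belong to $\mathcal K$ independently. So we may take $q(m)$ to be the sum of $\prod_l\pi(r_l)$ over all possible chains of weight $m$. For each of these,

$$e^{\theta m/2}\le\prod_le^{\theta r_l}e^{-\theta\|z_l-z_{l-1}\|/(2A)}.$$

Since $\|w\|\ge\|w\|_1/3$, we have $\sum_we^{-\theta\|w\|/(2A)}\le(1+12A/\theta)^3\le(13A/\theta)^3$. Summing freely over radii and centers gives the bound $\sum_{k\ge1}\Gamma^k\le2\Gamma$. $\square$

We find chains with a version of Vitali's covering lemma.

LEMMA 3. *Suppose each of the points $w_1,\dots,w_p$ lies in a cube of $\mathcal K$. Then there are pairwise disjoint cubes $K(z_l,r_l)\in\mathcal K$, $1\le l\le k$, and indices $0=i_0<i_1<\dots<i_k=p$, such that $w_{i_{l-1}+1}$ and $w_{i_l}$ lie in $K(z_l,3r_l)$.*

PROOF. Pick a cube containing each point. Go through these cubes in order of decreasing radius, keeping those that are disjoint from all cubes already kept. Each index $i$ can then be assigned to a kept cube $K(z,r)$ with $w_i\in K(z,3r)$. Given $i_{l-1}<p$, let the $l$th cube be the one assigned to $i_{l-1}+1$, and let $i_l$ be the last index assigned to it. No cube is used twice. $\square$

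Fix an integer $R\ge1$. Write points of $\mathbb Z^3$ as $(a,b,n)$, and call $b$ the *height*. A *surface* is a set $\{(a,f(a,n),n):a,n\in\mathbb Z\}$, where $f:\mathbb Z^2\to\mathbb Z$ satisfies

$$|f(u)-f(u')|\le1\qquad\text{whenever }\|u-u'\|\le R.$$

The next lemma can be applied to its own output, which we will need in Section 4.

LEMMA 4. *Let $\mathcal K$ be $(\theta,\alpha)$-sparse, with $\theta\le1$ and $\alpha'=2\alpha(182R/\theta)^3\le1$. There is a $(\theta/(30R),\alpha')$-sparse collection $\mathcal K'$ such that every point that is not the center of a cube of $\mathcal K'$ lies on a surface disjoint from all cubes of $\mathcal K$. A given point is such a center with probability at most $\alpha'$.*

PROOF. Put $K(z,15Rm)$ in $\mathcal K'$ if there is a $14R$-chain of weight $m$ from $z$. Such a chain lies inside $K(z,15Rm)$, so Lemma 2 gives the sparseness and the last assertion.

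Fix $z=(a_0,b_0,n_0)$ and allow two kinds of moves. A *descent* lowers the height by 1 and changes $(a,n)$ by at most $R$ in norm. A *climb* raises the height by 1 and keeps $(a,n)$ fixed; it is allowed only from a point in a cube of $\mathcal K$. Let $f(u)$ be the supremum of the heights over $u$ that can be reached from $z$. Then $f(u')\ge f(u)-1$ whenever $\|u-u'\|\le R$.

If $f(a_0,n_0)=b_0$, then $f$ is finite everywhere and defines a surface through $z$. This surface avoids the cubes of $\mathcal K$, since otherwise one more climb would be possible.

If $f(a_0,n_0)>b_0$, some sequence of moves from $z$ ends higher than $z$. Let $w_1,\dots,w_p$ be the starting points of its climbs, so that $w_p$ has height at least $b_0$. Apply Lemma 3 and let $m=\sum r_l$. Let $d_0$ be the number of descents before the first climb. For $1\le l<k$, let $d_l$ be the number of descents between climbs $i_l$ and $i_l+1$. Comparing heights gives

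$$\sum_ld_l\le\sum_l(6r_l+1)\le7m.$$

Also $\|z_1-z\|\le Rd_0+3r_1$ and $\|z_{l+1}-z_l\|\le3r_l+1+Rd_l+3r_{l+1}$. These distances add up to at most $7Rm+7m\le14Rm$. Hence $z$ is the center of a cube of $\mathcal K'$. $\square$

**3. Proof of Proposition 1.**

3.1. *Graphical representation.* Suppose (1) holds with $\beta\ge1$ and $\varepsilon$ small. Multiplying all rates by $1/(1-3\varepsilon)$ only changes the time scale, and gives $\delta_i\ge1$ and $\beta_ip_i(\pm v_i)\ge\beta/2$. We can then construct the process from the following independent Poisson processes at each site $x$.

- *Death marks* occur at rate 1 and make $x$ vacant.
- For each $i$ and each sign, *$i$-arrows* from $x\pm v_i$ to $x$ occur at rate $\beta/2$. If the source has type $i$ and $x$ is vacant, then $x$ becomes type $i$.
- *Faults* are all the remaining deaths at $x$ and birth attempts onto $x$.

The total rate of faults at a site is $\gamma=\sum_i(\delta_i-1+\beta_i-\beta)$. For fixed $\beta$ it tends to 0 with $\varepsilon$. We let all these Poisson processes run for negative times as well.

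3.2. *Clearing a box.* We work in a setting that covers both propositions. A *sheet* is a subset of $\mathbb Z^d$ identified with $\mathbb Z^2$ by an affine map. Its site $(a,b)$ is in column $a$ and row $b$. In these coordinates one type, the *host*, has vector $(0,1)$. Some other types $j$, the *guests*, have vectors $v_j=(h_j,0)$ with $h_j\ge1$.

Each guest has a set of columns $D_j\subset\mathbb Z$, possibly empty, with $D_j+h_j=D_j$. These sets are disjoint, and their union $D$ satisfies

$$(4)\qquad a\in D\setminus D_j\quad\Longrightarrow\quad a+kh_j\notin D\ \text{ for } 0<|k|<Q.$$

Columns outside $D$ are *host columns*. A site is *foreign to $j$* if its column is not in $D_j$, and is a *$j$-gap* if its column is in $D\setminus D_j$. The pattern $\sigma$ equals $j$ on the columns in $D_j$ and equals the host elsewhere. For Proposition 1 there will be one guest, with $h_j=1$ and $D=\varnothing$.

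Let $T$ be a large integer, $R=T^2$, and $0<\tau<1/T$. A site is *correct* at time $t$ in the following cases.

- It is in a host column, and either it holds the host, or it is vacant and has a death mark in $(t-\tau,t]$.
- It is in a column of $D_j$, and it holds no guest other than $j$.

To $z=(a,b,n)$ with $n\ge0$ we attach the box $B(z)=[a-R,a+R]\times[b-3,b+3]$, the time interval $[nT,(n+1)T]$, and a good event $G(z)$. We describe the event after shifting space and time so that the box is $B=[-R,R]\times[-3,3]$ and the interval is $[0,T]$. Its first three requirements are:

(G0) If $n=0$, then $\xi_0=\sigma$ on $B$.

(G1) There is no fault in $B\times[0,T]$.

(G2) The times of the death marks in $B\times[-1,T+1]$ are more than $\tau$ from each other and from 0. After each death mark $(x,s)\in B\times[0,T]$, an arrow of each type and sign enters $x$ during $(s,s+\tau)$.

For a site $(a,b)\in B$ in a host column, its *guard* is $(a,b-1)$ if $b\ge1$, and $(a,b+1)$ if $b\le0$. Rows 0 and 1 thus guard each other. Give each death mark at such a site $x$ a label $L_j$ for each guest $j$. It is the set of $\ell\in\{-1,1\}$ for which the next $j$-arrow from $x+\ell v_j$ comes before the next host arrow from the guard.

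We now define sets $\zeta^j_t$ of sites foreign to $j$, which will contain the misplaced individuals of type $j$.

- Sites outside $B$ that are foreign to $j$ are always in $\zeta^j_t$. At time 0, so are those in $B$ outside rows 0 and 1.
- At a death mark $(x,s)$ in a host column of $B$, we put $x\in\zeta^j_s$ if and only if its guard is in some $\zeta^k_{s-}$, or $x+\ell v_j\in\zeta^j_{s-}$ for some $\ell\in L_j$.
- At a death mark at a $j$-gap in $B$, that site is removed from $\zeta^j$.
- At time 0 and right after each mark, every $j$-gap $x\in B$ with $x+v_j$ or $x-v_j$ in $\zeta^j$ is added to $\zeta^j$.

The last requirement of $G(z)$ is:

(G3) The site $(0,0)$ is in none of the sets $\zeta^j_t$, $0\le t\le T$. The sites $(0,b)$, $|b|\le3$, are in none of the sets $\zeta^j_T$.

LEMMA 5. *Suppose that (G1)–(G3) hold, that no type other than the host and the guests occurs in $B$ during $[0,T]$, and that rows 0 and 1 of $B$ are correct at time 0. Then $(0,0)$ is correct throughout $[0,T]$, and the sites $(0,b)$, $|b|\le3$, are correct at time $T$.*

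PROOF. By (G3) it is enough to prove the following for $x\in B$ and $t\le T$:

(a) If $x$ is foreign to the guest $j$ and $\xi_t(x)=j$, then $x\in\zeta^j_t$.

(b) If $x$ is in a host column and in none of the sets $\zeta^j_t$, then $x$ is correct at time $t$.

Note that (a) is trivially true outside $B$. We use induction over the finitely many marks and arrows in $B\times[0,T]$.

Let $x$ be a $j$-gap that holds a $j$ at time $t$. If this individual was there at time 0, then $x$ is outside rows 0 and 1, so $x\in\zeta^j_0$. Otherwise its parent was in $\zeta^j$ at the time of birth, by (a), and then so was $x$. In both cases there has been no death mark at $x$ since, so $x\in\zeta^j_t$.

Now let $x$ be in a host column, and suppose first that it has no death mark in $[0,t]$. If $x$ is in row 0 or 1, it held the host at time 0 by (G2), and it still does. Otherwise it is in every $\zeta^j_t$.

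Finally, let $s\in[0,t]$ be the time of the last death mark at $x$. If the guard was in some $\zeta^k_{s-}$, then $x$ is in every $\zeta^j_t$. If not, the guard was correct just before $s$, by (b). By (G1) and (G2) it holds the host throughout $[s,(s+\tau)\wedge T]$. So either $x$ is still vacant and $t<s+\tau$, or $x$ was refilled at a time $s'<s+\tau$, no later than the first host arrow from the guard. If it is vacant or was refilled by the host, it is correct.

Suppose it was refilled by the guest $j$. The parent is at $x+\ell v_j$ for some $\ell\in L_j$. By (a) this site is in $\zeta^j_{s'-}$, which equals $\zeta^j_s$ by (G2). Either it was already in $\zeta^j_{s-}$, or it is a $j$-gap that was added at time $s$ because $x\in\zeta^j_s$. In both cases $x\in\zeta^j_s$, and hence $x\in\zeta^j_t$. $\square$

LEMMA 6. *Assume (1), and that $P(\xi_0(x)=\sigma(x))\ge1-\varepsilon$ for all $x$. If we choose in turn $T$ large, $\tau$ small, $\beta$ large and $\varepsilon$ small, then $P(G(z))\ge1-T^{-40}$ for all $z$. The choices depend only on $N$ and the $h_j$.*

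PROOF. For fixed $T$, the later choices make (G0), (G1) and (G2) as likely as we wish. Given the death marks and (G2), the different kinds of arrows first arrive after each mark in a uniformly random order, independently for different marks. Thus the probability that (G2) holds and (G3) fails is at most the probability that (G3) fails in the following simpler model: the death marks are Poisson, and each carries an independent uniform ordering. We work in that model. It does not involve $\tau$, $\beta$ or $\varepsilon$, and for each $j$ the labels $L_j$ have the law used in Section 2.1.

Define $\tilde\zeta^j_t$ in the same way as $\zeta^j_t$, except that sites outside $B$ never belong to it. In this system rows 0 and 1 are empty at all times. Once the row that guards a given row is empty for good, the restriction of $\tilde\zeta^j$ to each progression of step $h_j$ in the given row is dominated by the process of Section 2.1. By (4), its gaps are at least $Q$ apart. By Lemma 1 and additivity, the given row is then empty for every $j$ within a further time $T/3$, except with probability $CRe^{-cT}$, and it stays empty. Apply this to rows $2$ and $-1$, then to rows $3$ and $-2$, and then to row $-3$. It follows that $\tilde\zeta$ satisfies (G3) except with probability $CRe^{-cT}$.

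It remains to compare $\zeta$ and $\tilde\zeta$ in column 0. Let $H=\max h_j$. A difference at a site $x\in B$ in a host column was created at its last death mark, by a difference at its guard or at one of the sites $x\pm v_j$. A difference at a $j$-gap $x\in B$ requires a difference, at the same time or earlier, at $x+v_j$ or $x-v_j$. Both of these are in host columns.

Trace a difference in column 0 backward until it leaves $B$. This gives a sequence of death marks in $B\times[0,T]$ with decreasing times, in which consecutive columns differ by at most $2H$. For large $T$ the sequence has at least $k=\lceil R/(4H)\rceil$ terms. The expected number of such sequences with $k$ terms is at most

$$|B|\,\frac{(7(4H+1)T)^k}{k!},$$

which is less than $e^{-T}$ for large $T$, since $R=T^2$. $\square$

3.3. *Block construction.* Lemma 5 allows correctness to be passed forward in time along a surface.

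LEMMA 7. *Let $S$ be a surface. Suppose that for every $z=(a,b,n)\in S$ with $n\ge0$, the event $G(z)$ occurs, and no type other than the host and the guests occurs in $B(z)$ during $[nT,(n+1)T]$. Then for every such $z$ the site $(a,b)$ is correct throughout $[nT,(n+1)T]$.*

PROOF. Let $f$ define $S$. We show by induction on $n$ that all sites $(a,b)$ with $|b-f(a,n)|\le2$ are correct at time $nT$. For $n=0$ this follows from (G0). Assume it for $n$, and fix $a$. If $|a'-a|\le R$, then $f(a,n)$ and $f(a,n)+1$ are within 2 of $f(a',n)$. So Lemma 5 applies at $(a,f(a,n),n)$. It shows that $(a,f(a,n))$ is correct throughout $[nT,(n+1)T]$, and that the sites $(a,b)$ with $|b-f(a,n)|\le3$ are correct at time $(n+1)T$. Since $|f(a,n+1)-f(a,n)|\le1$, the induction is complete. $\square$

Let $\omega_{(a,b,n)}$ consist of the death marks, incoming arrows and faults at $(a,b)$ during $[nT,(n+1)T)$, together with $\xi_0(a,b)$ if $n=0$. When the initial states are independent, so are the $\omega_z$.

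LEMMA 8. *Suppose every type is the host or a guest, the initial states are independent, and the parameters are chosen as in Lemma 6 with $T$ large. There is a $(1/(30R^2),CT^{-28})$-sparse collection $\mathcal K'$ with the following property. If $n\ge0$ and $(a,b,n)$ is not the center of a cube of $\mathcal K'$, then $(a,b)$ is correct throughout $[nT,(n+1)T]$. Here $C$ does not depend on $T$.*

PROOF. Let $\mathcal K$ consist of the cubes $K(z,R)$ for which $n\ge0$ and $G(z)$ fails. The event $G(z)$ is determined by the $\omega_w$ with $w\in K(z,R)$, so $\mathcal K$ is $(1/R,eT^{-40})$-sparse by Lemma 6. Apply Lemma 4, where $\alpha'=2eT^{-40}(182R^2)^3=CT^{-28}$, and then Lemma 7. $\square$

The probability of a death mark at $x$ in $(t-\tau,t]$ is at most $\tau$. So under the hypotheses of Lemma 8, for every $x$ in a host column and every $t\ge0$,

$$(5)\qquad P(\xi_t(x)\ne\sigma(x))\le CT^{-28}+1/T.$$

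PROOF OF PROPOSITION 1. Regard each coset of $\mathbb Zv_1+\mathbb Zv_2$ as a sheet. Let the host be the value of $\sigma$ on that coset, and let the other type be the only guest, with step 1 and $D=\varnothing$. Every site is in a host column, so (5) gives the result when $T$ is large. $\square$

PROOF OF THEOREM 3. Take $\mathbb Z^2$ as the sheet and $i$ as the host. The first inequality follows from (5).

Suppose $\xi_t(x)=3-i$, and let $n=\lfloor t/T\rfloor$. Follow the ancestors of this individual back to time 0, recording their sites and the values of $\lfloor s/T\rfloor$ at each time $s$. We obtain points $w_1=(x,n),w_2,\dots,w_p$ with $\|w_{l+1}-w_l\|\le1$, the last of which has third coordinate 0. By Lemma 8, each is the center of a cube of $\mathcal K'$.

Apply Lemma 3 to these points and let $m=\sum r_l$. We have $\|z_1-w_1\|\le3r_1$ and $\|z_{l+1}-z_l\|\le3r_l+1+3r_{l+1}$, so the cubes form a 7-chain in $\mathcal K'$ from $w_1$. Moreover,

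$$n\le\|w_p-w_1\|\le\sum_l(6r_l+1)\le7m.$$

Lemma 2 applies with $A=7$, $\theta=1/(30R^2)$ and $\Gamma\le CT^{-16}\le1/2$. It bounds the probability of such a chain by $\sum_{m\ge n/7}q(m)\le e^{-\theta n/14}$. $\square$

**4. Proof of Proposition 2.** We use the block construction twice, first for type $N$ and then for the other types. Only finitely many choices of host and guests occur, so we can choose $T$, $\tau$, $\beta$ and $\varepsilon$ to make Lemma 6 hold for all of them. Fix a coset of $\mathbb Ze_1+\mathbb Ze_2$ and identify it with $\mathbb Z^2$ by its first two coordinates.

4.1. *The territory of type $N$.* Let $N$ be the host, and let each $j<N$ be a guest, with

$$h_j=Nq_j,\qquad D_j=j+h_j\mathbb Z.$$

The $D_j$ lie in different residue classes modulo $N$, so they are disjoint. To check (4), let $a\in D_l$ with $l\ne j$, and suppose $a+kh_j\in D$. Reducing modulo $N$ shows that $a+kh_j\in D_l$. Then $q_l$ divides $kq_j$, and hence divides $k$. So $k=0$ or $|k|\ge Q$.

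By (5), the desired bound holds at all sites with $\sigma(x)=N$ when $T$ is large. Let $\mathcal K'$ be the collection given by Lemma 8. For columns in $D_j$, that lemma says the following.

$(6)\qquad$ If $a\in D_j$, $n\ge0$ and $(a,b,n)$ is not the center of a cube of $\mathcal K'$, then no type other than $j$ and $N$ occurs at $(a,b)$ during $[nT,(n+1)T]$.

4.2. *The territory of type $j$.* Fix $j<N$. We regard $D_j\times\mathbb Z$ as a new sheet, by means of

$$\phi(j+kh_j,\,b,\,n)=(b,k,n).$$

In the new coordinates type $j$ has vector $(0,1)$ and type $N$ has vector $(1,0)$. Let $j$ be the host and $N$ the only guest, with no columns of its own. Write $G_j(w)$ and $B_j(w)$ for the resulting good events and boxes. To the point $(b,k,n)$ we attach the random element

$$\omega'_{(b,k,n)}=\big(\omega_{(a,b,n)}:\ j+kh_j\le a<j+(k+1)h_j\big).$$

These elements are independent. Let $\mathcal K_j$ consist of

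- the cubes $K(w,R)$ for which $w$ has nonnegative third coordinate and $G_j(w)$ fails, and
- the cubes $K(\phi(z),r+R)$ for which $z\in D_j\times\mathbb Z^2$ and $K(z,r)\in\mathcal K'$.

For such a $z$, the $\omega$'s in $K(z,r)$ are determined by the $\omega'$'s in $K(\phi(z),r)$. Also, with $\theta=1/(30R^2)$, adding $R$ to a radius multiplies $e^{\theta r}$ by at most $e$. It follows that $\mathcal K_j$ is $(\theta,CT^{-28})$-sparse with respect to $\omega'$.

Suppose that $w=(b,k,n)$, with $n\ge0$, lies in no cube of $\mathcal K_j$. Then $G_j(w)$ occurs. Moreover, no $z$ with $\|\phi(z)-w\|\le R$ is the center of a cube of $\mathcal K'$. By (6), only types $j$ and $N$ occur in $B_j(w)$ during $[nT,(n+1)T]$. Thus every surface that avoids the cubes of $\mathcal K_j$ satisfies the hypotheses of Lemma 7 in the new sheet.

By Lemma 4, a given point lies on such a surface except with probability

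$$CT^{-28}(182R/\theta)^3\le CT^{-10}.$$

Every site of the new sheet is in a host column, so for all $x\in D_j\times\mathbb Z$ and $t\ge0$,

$$P(\xi_t(x)\ne j)\le CT^{-10}+1/T.$$

This is less than $\eta$ when $T$ is large, which proves Proposition 2. $\square$
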